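\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Tutte's golden identity from independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short elementary proof of Tutte's golden identity for the chromatic polynomial $\chi(Q)$ of a planar triangulation. Setting one color aside expresses $\chi(\phi+2)$, where $\phi$ is the golden ratio, as a sum over independent sets of vertices. We show that each term is an explicit multiple of $\chi(\phi+1)$, and that the multipliers add up to a second copy of $\chi(\phi+1)$, times Tutte's constant. Both facts are read off from a single state sum. No edge flips, local linear relations or diagram algebras are needed.
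\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=\frac{1+\sqrt5}{2}$. The best known result of W.T.~Tutte's work \cite{T1,T2} on chromatic polynomials and the golden ratio is that every triangulation $T$ of the sphere with $V$ vertices satisfies
\begin{equation}\label{golden}
\chi^{}_T(\phi+2)=(\phi+2)\,\phi^{3V-10}\,\bigl(\chi^{}_T(\phi+1)\bigr)^2 .
\end{equation}

Our aim is to derive this ``golden identity'' from the fact that $\phi+2$ and $\phi+1$ differ by one. In a coloring of a graph $G$ with $Q+1$ colors, the vertices of the last color form an independent set $I$, and the rest of the graph is colored with $Q$ colors. Hence
\begin{equation}\label{last color}
\chi^{}_G(Q+1)=\sum_{I\ \mathrm{independent}}\chi^{}_{G\smallsetminus I}(Q)
\end{equation}
for positive integers $Q$, and so for all $Q$, both sides being polynomials. Put
\begin{equation}\label{w}
w_m=(-1)^m\phi^{m-1},\qquad w(I)=\prod_{v\in I}w_{\deg v}.
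\end{equation}
We will prove that for a triangulation $T$ without loops,
\begin{align}
\chi^{}_{T\smallsetminus I}(\phi+1)&=w(I)\,\chi^{}_T(\phi+1)\quad\text{for each independent set }I,\label{first factor}\\
\sum_{I\ \mathrm{independent}} w(I)&=(\phi+2)\,\phi^{3V-10}\,\chi^{}_T(\phi+1).\label{second factor}
\end{align}
Substituting these in (\ref{last color}) gives (\ref{golden}), each of them supplying one factor of the square.

Fendley and Krushkal \cite{FK} gave two proofs of (\ref{golden}). One uses level-rank duality (see also \cite{MPS}). The other, of which there are short versions in \cite[Appendix]{AK} and \cite[Section 5.1]{FK2}, has three parts. First one establishes Tutte's local linear relation at $Q=\phi+1$, for instance from a Jones-Wenzl projector. Next one squares this relation, to check that the right side of (\ref{golden}) transforms under an edge flip in the same way as the left side. Finally one needs to know that the flip relation suffices to evaluate every triangulation, including the degenerate ones met along the way. None of these three parts occurs below. Their place is taken by one double sum, evaluated in two orders, and the constant in (\ref{golden}) comes out of the calculation and need not be known in advance.

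The individual ingredients have a history. Formula (\ref{last color}) is classical. For a single vertex, (\ref{first factor}) is Tutte's vertex elimination theorem \cite{T1}. The state sum of section \ref{sec:state} is a form of the $A_4$ height model of Andrews, Baxter and Forrester \cite{ABF}, and its derivation follows the passage from the Potts model to loops \cite{BKW}, and from loops to heights \cite{P}. The left side of (\ref{second factor}) is a version of Baxter's hard hexagon model \cite{Ba}, which was applied in this context by Fidkowski, Freedman, Nayak, Walker and Wang \cite[Appendix]{FFNWW}; their paper uses the golden identity as an input. What appears to be new is that (\ref{last color}) splits the golden identity into the two linear statements (\ref{first factor}) and (\ref{second factor}), and that one lemma proves both.

Section \ref{sec:state} establishes the state sum for connected plane graphs, and section \ref{sec:golden} applies it to triangulations. The argument does not rely on any of the results just cited. It assumes only basic properties of the Euler characteristic and Whitney's inclusion-exclusion formula \cite{W}
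\begin{equation}\label{Whitney}
\chi^{}_G(Q)=\sum_{S}(-1)^{|S|}\,Q^{k(S)},
\end{equation}
where $S$ runs over the sets of edges of $G$, and $k(S)$ counts the components of the spanning subgraph with edge set $S$.

\section{A state sum for the chromatic polynomial at $\phi+1$}\label{sec:state}

Graphs are finite and may have loops and multiple edges. A set of vertices is \emph{independent} if no edge has both ends in it. A \emph{plane} graph is one embedded in the sphere, and $V,E,F$ are its numbers of vertices, edges and faces. The degree of a face is the length of its boundary walk. The Euler characteristic is written $\eu$. The only property of $\phi$ that we use is $\phi^2=\phi+1$.

\subsection{Circles in the sphere}
A collection of disjoint circles cuts the sphere into regions. A \emph{shading} is a union $U$ of some of these regions, possibly none, such that no circle has $U$ on both sides. Its weight is $\phi^{-\eu(U)}$.

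\begin{lem}\label{circles}
Fix a region $R$ of a collection of $\ell$ circles. The shadings containing $R$ have total weight $\phi^{\ell-2}$, and all shadings together have total weight $(\phi+2)\,\phi^{\ell-2}$.
\end{lem}

\begin{proof}
For $\ell=0$ the two totals are $\phi^{-2}$ and $1+\phi^{-2}=(\phi+2)\,\phi^{-2}$. For $\ell>0$ some region $D\neq R$ is a disk. Erase its boundary, merging $D$ into the neighboring region, and take a shading of the remaining $\ell-1$ circles. Now restore the circle. If the neighboring region is shaded, then $D$ must be unshaded; this lowers $\eu(U)$ by one and multiplies the weight by $\phi$. If the neighboring region is unshaded, then $D$ may be shaded or not, and the weight is multiplied in total by $1+\phi^{-1}=\phi$. The lemma follows by induction.
\end{proof}

\subsection{States of a plane graph}
Let $G$ be a connected plane graph with at least one edge.

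\begin{defi}
A \emph{state} of $G$ is a pair $(I,J)$, where $I$ is an independent set of vertices and $J$ is a set of faces, none of them incident to a vertex of $I$. Its weight is
\[
\prod_{v\in I}\phi^{2\deg v-1}\;\prod_{f\in J}w_{\deg f},
\]
with $w_m$ as in (\ref{w}). Let $Z(G)$ be the total weight of all states. For a vertex or face $x$, let $Z_x(G)$ be the total weight of the states containing $x$.
\end{defi}

The next lemma shows, in particular, that $Z_x(G)$ does not depend on $x$.

\begin{lem}\label{state sum}
For every vertex or face $x$ of $G$,
\[
Z_x(G)=\phi^{2E-V-2}\,\chi^{}_G(\phi+1),\qquad Z(G)=(\phi+2)\,Z_x(G).
\]
\end{lem}

For example, a triangle has $\chi(\phi+1)=\phi^2$, so the lemma predicts $Z_x=\phi^3$. Indeed, a vertex belongs to one state, of weight $\phi^3$, and a face belongs to two, of total weight $-\phi^2+\phi^4=\phi^3$.

\begin{proof}
Thicken $G$, so that the sphere is divided into a disk for each vertex, a band for each edge, and a disk for each face. Given a set $S$ of edges, let $N_S$ be the union of the vertex disks and the bands of $S$. Thus a band in $S$ joins the vertex disks at its two ends within $N_S$, and a band not in $S$ joins the face disks on its two sides within the complement. Let $\ell$ be the number of boundary circles of $N_S$. Since $N_S$ consists of $k(S)$ spheres with holes, $V-|S|=\eu(N_S)=2k(S)-\ell$. Letting $U$ run over the shadings of these circles, lemma \ref{circles} and (\ref{Whitney}) give
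\begin{equation}\label{double sum}
\begin{split}
\sum_S\ \sum_{U\ni x}(-\phi)^{-|S|}\,\phi^{-\eu(U)}
&=\sum_S(-1)^{|S|}\,\phi^{2k(S)-V-2}\\
&=\phi^{-V-2}\,\chi^{}_G(\phi+1).
\end{split}
\end{equation}
Here $U\ni x$ means that the disk of $x$ is shaded. By lemma \ref{circles}, dropping this condition multiplies the sum by $\phi+2$.

Now sum in the other order. For given $S$, a shading $U$ is determined by the sets $I$ and $J$ of vertices and faces whose disks it contains. A pair of sets $(I,J)$ occurs in this way exactly when
\begin{itemize}
\item[(a)] each edge in $S$ has both ends or neither end in $I$, and each edge not in $S$ has both sides or neither side in $J$;
\item[(b)] no vertex in $I$ is incident to a face in $J$.
\end{itemize}
Indeed, (a) says that $(I,J)$ comes from a union of regions. Condition (b) says that this union is a shading, because every circle contains an arc separating a vertex disk from an incident face disk, and every such arc lies on a circle. Moreover,
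\[
\eu(U)=|I|+|J|-\#\{\text{shaded bands}\}.
\]

Fix $(I,J)$ satisfying (b). The sum over $S$ is then $\phi^{-|I|-|J|}$ times a product over the edges. Each edge $e$ is either in $S$ or not; it receives a factor $-\phi^{-1}$ if it is in $S$, a factor $\phi$ if its band is shaded, and a factor $0$ if it violates (a). If $e$ has $i$ ends in $I$ and $j$ sides in $J$, then $ij=0$ by (b), which leaves five cases:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
(i,j)&(0,0)&(1,0)&(2,0)&(0,1)&(0,2)\\ \hline
e\notin S&1&1&1&0&\phi\\
e\in S&-\phi^{-1}&0&-1&-\phi^{-1}&-\phi^{-1}\\ \hline
\text{sum}&\phi^{-2}&1&0&-\phi^{-1}&1
\end{array}
\]
The sum is $0$ when $i=2$, so only independent sets $I$ contribute. In the other four cases it equals $\phi^{-2}\,\phi^{2i}\,(-\phi)^j$. Added over all edges, the numbers $i$ give $\sum_{v\in I}\deg v$ and the numbers $j$ give $\sum_{f\in J}\deg f$. Hence each state contributes $\phi^{-2E}$ times its weight. The double sum in (\ref{double sum}) is therefore $\phi^{-2E}Z_x(G)$, and without the condition $U\ni x$ it is $\phi^{-2E}Z(G)$.
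\end{proof}

\section{The golden identity}\label{sec:golden}

A \emph{planar triangulation} is a connected plane graph whose faces all have degree three. Loops and multiple edges are allowed, so these are the duals of arbitrary connected trivalent plane graphs. By Euler's formula, $E=3V-6$ and $F=2V-4$.

\begin{theorem}\label{main}
Every planar triangulation $T$ with $V$ vertices satisfies
\[
\chi^{}_T(\phi+2)=(\phi+2)\,\phi^{3V-10}\,\bigl(\chi^{}_T(\phi+1)\bigr)^2 .
\]
\end{theorem}

\begin{proof}
If $T$ has a loop, both sides vanish. Assume it has none, so that each face has three distinct, pairwise adjacent vertices.

\smallskip

\emph{Proof of (\ref{first factor}).} Delete the vertices of $I$ one at a time. Let $G$ be the current graph and $v$ the next vertex, of degree $m$. Since $I$ is independent, the $m$ triangles of $T$ around $v$ are still faces of $G$. In $G\smallsetminus v$ they merge into one face $f$ of degree $m$, whose boundary walk visits exactly the neighbors of $v$. In particular, $G\smallsetminus v$ is again connected and has an edge.

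Replacing $v$ by $f$ is a bijection from the states of $G$ containing $v$ to the states of $G\smallsetminus v$ containing $f$. In both cases the rest of the state is chosen, under the same rules, from the vertices other than $v$ and its neighbors, and from the faces of $G$ not incident to $v$. These have the same degrees in the two graphs, so
\[
Z_f(G\smallsetminus v)=w_m\,\phi^{1-2m}\,Z_v(G).
\]
Deleting $v$ changes $2E-V$ by $1-2m$, so by lemma \ref{state sum} this equation says that $\chi^{}_{G\smallsetminus v}(\phi+1)=w_m\,\chi^{}_G(\phi+1)$. Doing this for each vertex of $I$ gives (\ref{first factor}).

\smallskip

\emph{Proof of (\ref{second factor}).} A face of $T$ has at most one vertex in an independent set $I$, so exactly $F-\sum_{v\in I}\deg v$ faces are not incident to $I$. In a state $(I,J)$ each of these is free to be in $J$ or not, and so contributes a factor $1+w_3=1-\phi^2=-\phi$ to the sum over $J$. As $F$ is even,
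\[
Z(T)=\sum_I(-\phi)^F\prod_{v\in I}\phi^{2\deg v-1}(-\phi)^{-\deg v}=\phi^F\sum_I w(I).
\]
Since $2E-V-2-F=3V-10$, lemma \ref{state sum} gives (\ref{second factor}).

\smallskip

Finally, by (\ref{last color}), (\ref{first factor}) and (\ref{second factor}) in turn,
\begin{align*}
\chi^{}_T(\phi+2)=\sum_I\chi^{}_{T\smallsetminus I}(\phi+1)&=\chi^{}_T(\phi+1)\sum_I w(I)\\
&=(\phi+2)\,\phi^{3V-10}\,\bigl(\chi^{}_T(\phi+1)\bigr)^2.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Remarks.} 1. For the tetrahedron, $\chi(\phi+1)=-1$. Its independent sets are the empty set and the four single vertices, so $\sum_I w(I)=1-4\phi^2=-(\phi+2)\,\phi^2$, as (\ref{second factor}) requires. The product of these two numbers is $(\phi+2)(\phi+1)\,\phi\,(\phi-1)=\chi(\phi+2)$.

\smallskip

2. The number $\phi+2$ occurs twice in (\ref{golden}), and the proof produces it in two different ways. As the argument of $\chi^{}_T$ it is $\phi+1$ colors together with one more. As the prefactor it is the ratio of the two totals in lemma \ref{circles}.

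\end{document}
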